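\documentclass[11pt,a4paper]{article}
\usepackage[margin=28truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Pt}{P_{\mathrm{tube}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Tail-validity of the tube formula for arbitrary radial laws\\ and for Student random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tube formula approximates the excursion probability of a random field by the expected Euler characteristic of its excursion set. For spherically contoured fields with radial law in a certain regular class, Kuriki and Spodarev showed that the relative error $\Delta(c)$ tends to zero as the threshold $c$ grows, unless the radial tail is regularly varying. They asked what happens for Worsley's $t$-fields.

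We first remove all assumptions on the radial law. The formula is tail-valid for every index set if and only if the tail is rapidly varying. For a fixed index set we give a necessary and sufficient condition, which covers all laws except those with a power tail whose exponent is a zero of an explicit Mellin transform. We show that this exception does occur.

We then answer the question on $t$-fields. With $\nu\ge m$ degrees of freedom on an $m$-dimensional domain, the formula is tail-valid if and only if $\nu>m$. The error $\Delta(c)$ is asymptotic to an explicit positive constant times $c^{-1}$, $c^{-2}\log c$ or $c^{-(\nu-m+2)/2}$, according as $\nu-m$ is $1$, $2$ or at least $3$.
\end{abstract}

\section{Introduction}

Let $\xi=r\eta$, where $\eta$ is uniform on the unit sphere $\S^{n-1}$, $n\ge2$, and $r>0$ is independent of $\eta$. The associated \emph{spherically contoured random field} on a closed nonempty set $M\subset\S^{n-1}$ is
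\begin{equation}\label{Xi}
 \Xi_u=\langle u,\xi\rangle,\qquad u\in M.
\end{equation}
Write $M_c=\{u\in M\mid \Xi_u\ge c\}$ for its excursion set and $\chi$ for the Euler characteristic. The tube method, which is equivalent to the Euler characteristic heuristic \cite{TK}, replaces the first of the quantities
\begin{equation}\label{Delta}
 P(c)=\Pr(M_c\neq\emptyset),\qquad \Pt(c)=\E[\chi(M_c)],\qquad
 \Delta(c)=\frac{\Pt(c)-P(c)}{\Pt(c)}
\end{equation}
by the second. Following \cite{KS}, we say that it is \emph{tail-valid} if $\Delta(c)\to0$ as $c\to\infty$, that is, if $\Pt-P=o(P)$.

For Gaussian fields $\Delta(c)$ is exponentially small, with an exponent controlled by the critical radius $\theta_*$ of $M$ \cite{KT,TTA}. Stable fields behave differently \cite{AST}. The work closest to ours is that of Kuriki and Spodarev \cite{KS}. They assume that the law of $r^2$ belongs to a class $\mathcal L_{*,*}$, whose tails are asymptotically those of laws with a regularly varying hazard rate. Within this class they find the asymptotics of $\Delta(c)$. The limit is zero if the tail is not regularly varying. Otherwise it is a constant, which is nonzero under a sign condition on the curvature of $M$. When $M$ has two points, tail-validity is the same as upper tail independence of an elliptical vector. This property has been studied for regularly varying tails \cite{HL,Sch} and in the Gumbel domain of attraction \cite{Has}.

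The paper \cite{KS} ends with an open problem on the $t$-field of Worsley \cite{W},
\begin{equation}\label{T}
 T(x)=\sqrt{\nu}\,\frac{Z(x)}{\|Y(x)\|},\qquad Y=(Y_1,\dots,Y_\nu),
\end{equation}
where $Z,Y_1,\dots,Y_\nu$ are independent copies of a smooth Gaussian field. Its expected Euler characteristic is known in closed form \cite{W,Tay,AT}, and the size of its high clusters was studied in \cite{Cao}. The problem is to decide whether the approximation is tail-valid.

We prove two theorems. Theorem~\ref{thm:radial} extends the dichotomy of \cite{KS} to all radial laws, with no sign condition on the curvature. What decides tail-validity is the least factor $\lambda$ for which $\Pr(r\ge\lambda x)/\Pr(r\ge x)\to0$, compared with a number attached to $M$. Theorem~\ref{thm:t} solves the open problem and gives the exact first-order asymptotics of $\Delta(c)$ for every admissible $\nu$. It applies on compact manifolds with corners and does not require stationarity.

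Several ideas in the proofs are borrowed. The converse part of Theorem~\ref{thm:radial} follows the P\'olya peak method of Drasin and Shea \cite{DS} (see also \cite[Chapter 5]{BGT}). In Theorem~\ref{thm:t}, the error is written as a signed count of critical points that are not global maxima, as in \cite{TTA}. The probability of a rare event is then computed by dividing by a sojourn measure, a device due in various forms to Aldous \cite{Ald} and to Siegmund and Yakir \cite{SY}.

Section~\ref{sec:ex} describes the statistical background, and Sections~\ref{sec:pre} and~\ref{sec:tails} fix the setting. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:sum} lists what remains open.

\section{Motivating examples}\label{sec:ex}

Suppose that a Gaussian field of test statistics has unknown variance. If a single pooled estimator with $\nu$ degrees of freedom is used at all points, one obtains the field (\ref{Xi}) with a multivariate $t_\nu$ vector $\xi$. For finite $M$ the tube formula is then the Bonferroni bound, and it is not tail-valid \cite[Theorem 3]{KS}.

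In brain imaging the variance is usually estimated separately at each point, which leads to (\ref{T}). The two fields have the same regularly varying marginal law. In the first, a small variance estimate inflates all statistics at once. In the second it does so only near one point. Theorem~\ref{thm:t} shows that this restores tail-validity as soon as $\nu$ exceeds the dimension.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Let $\Omega_k=2\pi^{k/2}/\Gamma(k/2)$ be the area of $\S^{k-1}$ and $\omega_k=\Omega_k/k$ the volume of the unit ball of $\R^k$. We write $\chi_k$ for the length of a standard normal vector in $\R^k$, and $a_+=\max\{a,0\}$, with $a_+^0=\1\{a>0\}$. The letters $C$ and $c_0$ denote positive constants that may change from line to line.

\subsection{Critical radius and the error of the tube formula}

For $x\in M$ and a unit normal vector $v$ at $x$, the local critical radius $\theta(x,v)\in[0,\pi/2]$ is defined by
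\[
 \cot\theta(x,v)=\sup_{y\in M\setminus\{x\}}\frac{\langle v,y\rangle_+}{1-\langle x,y\rangle},
\]
and $\theta_*=\inf\theta(x,v)$. We keep the hypotheses of \cite{KS} on $M$.

\begin{assumption}\label{as:M}
$M$ is a stratified $C^2$-manifold with $\theta_*>0$, and the curvature weights $w_k(x,v)$ of \cite[Section 3.3]{KS} are absolutely integrable on its unit normal bundle $\mathcal X$.
\end{assumption}

The form of $w_k$ plays no role below. Put $B_k=\eta_1^2+\dots+\eta_k^2$ and $\bar F(x)=\Pr(r\ge x)$. Subtracting the two formulas of \cite[Proposition 1]{KS} gives the following.

\begin{proposition}[\cite{KS,TK}]\label{prop:KS}
Define a finite, absolutely continuous signed measure on $(0,1)$ by
\[
 \mu(A)=\sum_k\int_{\mathcal X}w_k(x,v)\,\Pr\bigl(\sqrt{B_k}\in A,\ \sqrt{B_k}<\cos\theta(x,v)\bigr)\,\dd x\,\dd v,
\]
and put $d(t)=\mu([t,\infty))$ for $t\ge0$. Then for every law of $r$ and every $c>0$,
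\begin{equation}\label{diff}
 \Pt(c)-P(c)=\E[d(c/r)]=\int\bar F(c/u)\,\mu(\dd u).
\end{equation}
\end{proposition}

Thus $d(t)$ is the error of the tube formula when $r\equiv1$. It is continuous and vanishes for $t\ge\cos\theta_*$. We attach two objects to $M$:
\[
 \cos\theta_0=\sup\{t\mid d(t)\ne0\},\qquad
 \Psi(\alpha)=\int u^\alpha\mu(\dd u),\quad\alpha\ge0 .
\]
The angle $\theta_0\in[\theta_*,\pi/2]$ is the largest radius up to which the volume-of-tube formula is exact. If $d\equiv0$, as for convex $M$, we put $\theta_0=\pi/2$ and $\sec\theta_0=\infty$. We have $\Psi(0)=d(0)$, and $\Psi(\alpha)=\alpha\int_0^1t^{\alpha-1}d(t)\,\dd t$ for $\alpha>0$. If $d\not\equiv0$, the zeros of $\Psi$ in $(0,\infty)$ are isolated.

\subsection{Student random fields}

Let $K$ be a compact smooth $m$-dimensional manifold with corners, $m\ge1$, contained in a smooth $m$-manifold $\mathcal M$. Rectangles, smooth domains and spheres are examples. Let $\partial_jK$ be its $j$-dimensional stratum, so that $\partial_mK$ is the interior. In (\ref{T}), let $Z,Y_1,\dots,Y_\nu$ be independent copies of a centered Gaussian field $f$ on $\mathcal M$ with unit variance and correlation function $\rho$.

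\begin{assumption}\label{as:f}
The paths of $f$ are a.s.\ $C^3$. For all distinct $x,y,y'\in\mathcal M$ and every tangent vector $e\ne0$ at $x$, the vector
$\bigl(f(x),\nabla f(x),\partial_e^2f(x),f(y),f(y')\bigr)$ is nondegenerate.
\end{assumption}

This condition does not depend on the chart. Lengths, volumes and determinants on $K$ refer to the induced metric $\|e\|^2=\Var(\partial_ef)$. For a unit vector $e$ at $x$ put
\[
 \kappa(x,e)^2=\Var\bigl(\partial_e^2f(x)\mid f(x),\nabla f(x)\bigr),
\]
and let $\langle\kappa^p\rangle$ be the average of $\kappa^p$ over the unit tangent bundle of $K$. We define $P$, $\Pt$ and $\Delta$ by (\ref{Delta}), with $M_c$ replaced by
\[
 K_c=\{x\in K\mid \|Y(x)\|\le\varepsilon Z(x)\},\qquad \varepsilon=\sqrt\nu/c .
\]
As in \cite{W} we assume $\nu\ge m$, since otherwise (\ref{T}) may take the form $0/0$.

\begin{remark}\label{rem:iso}
Every nonconstant stationary isotropic $C^3$ field on $\R^m$, $m\ge2$, satisfies Assumption~\ref{as:f}. Indeed, its spectral support contains a sphere $\|\lambda\|=k>0$. On this sphere a linear relation reads
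\[
 \bigl(b_0+i\langle b_1,\lambda\rangle-b_2\langle e,\lambda\rangle^2\bigr)e^{i\langle\lambda,x\rangle}+b\,e^{i\langle\lambda,y\rangle}+b'e^{i\langle\lambda,y'\rangle}=0 .
\]
Continue it analytically along a great circle $\lambda=k(u\cos z+u'\sin z)$ and let $z\to i\infty$. For generic $u'$ the three exponentials have different doubly exponential orders. Hence $b=b'=0$ and the polynomial vanishes on the sphere, which forces $b_0,b_1,b_2$ to vanish. For $m=1$ it suffices that the spectral support have an accumulation point. In these cases $\kappa^2=\lambda_4/\lambda_2^2-1$, where $\lambda_2$ and $\lambda_4$ are the variances of the first and second derivatives along a coordinate axis.
\end{remark}

\begin{remark}
Put $X=(Z,Y)$ and $\Theta=X/\|X\|$. Then $K_c$ is the preimage of a spherical cap under $\Theta$, and the law of $\Theta$ is rotation invariant. So the $t$-field amounts to the case $r\equiv1$ of (\ref{Xi}) with the \emph{random} index set $\Theta(K)\subset\S^\nu$. The critical radius of this set was studied in \cite{AKTW} as $\nu\to\infty$. Here $\nu$ is fixed, and the error comes from the rare points where the local critical radius is small.
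\end{remark}

\section{Classes of radial distributions}\label{sec:tails}

If $r$ is bounded, then by (\ref{diff}) the tube formula is exact near the upper endpoint of $r$. From now on $\bar F(x)>0$ for all $x$, and nothing else is assumed.

\begin{definition}
Let
\[
 \lambda(F)=\inf\Bigl\{\lambda>1\Bigm|\lim_{x\to\infty}\bar F(\lambda x)/\bar F(x)=0\Bigr\}\in[1,\infty].
\]
The tail is \emph{rapidly varying} if $\lambda(F)=1$. It is \emph{regularly varying} with index $-\alpha\le0$ if $\bar F(\lambda x)/\bar F(x)\to\lambda^{-\alpha}$ for all $\lambda>0$.
\end{definition}

Every law in the class $\mathcal L_{*,*}$ of \cite{KS} has one of these two properties.

\begin{example}\label{ex:tails}
The following radial laws lie outside that class.
\begin{enumerate}[label=(\alph*)]
\item The geometric law has $\lambda(F)=1$.
\item If $\Pr(r=L^j)$ is proportional to $e^{-j^2}$, $j\ge0$, with $L>1$, then $\lambda(F)=L$.
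\item The tail $\bar F(x)=(2+\sin\log x)/(2x)$, $x\ge1$, has $\lambda(F)=\infty$. It is not regularly varying. It is long-tailed and of dominated variation, hence subexponential.
\end{enumerate}
\end{example}

\section{Main results}\label{sec:main}

\subsection{Spherically contoured fields}

\begin{theorem}\label{thm:radial}
Let $M$ satisfy Assumption~\ref{as:M}, and let the law of $r$ be arbitrary with unbounded support.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\lambda(F)\le\sec\theta_0$, the tube formula is tail-valid.
\item If $\lambda(F)>\sec\theta_0$ and the tube formula is tail-valid, then $\bar F(x)=x^{-\alpha+o(1)}$ for some $\alpha\in[0,\infty)$ with $\Psi(\alpha)=0$.
\item If $\bar F$ is regularly varying with index $-\alpha$, the formula is tail-valid if and only if $\Psi(\alpha)=0$.
\end{enumerate}
In particular, if $r$ has finite moments of all orders, or if $\Psi$ has no zero in $[0,\infty)$, then
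\begin{equation}\label{criterion}
 \Delta(c)\to0\quad\Longleftrightarrow\quad \lambda(F)\le\sec\theta_0 .
\end{equation}
\end{theorem}

Part (iii) is essentially \cite[Theorem 1]{KS}. Together with (i) and (ii), it shows that for $d\not\equiv0$ the equivalence (\ref{criterion}) holds for all radial laws exactly when $\Psi$ has no zero. One might expect that $\Psi$ never vanishes for nonconvex $M$. This is false.

\begin{proposition}\label{prop:exc}
For every $\alpha\ge0$ there is a disconnected set $M\subset\S^2$ satisfying Assumption~\ref{as:M} with $d\not\equiv0$ and $\Psi(\alpha)=0$. In particular, for each $\nu$ the tube formula is tail-valid for the trivariate $t_\nu$ law on some nonconvex set.
\end{proposition}

\begin{proof}
For $a\in(0,\pi/2]$, let $M_a$ consist of the circle $\{u_3=\cos a\}$ and the south pole. The cap $\{u\mid\langle u,\eta\rangle\ge t\}$, $t>0$, meets the circle in an arc, in the whole circle or not at all. If it contains the whole circle, it misses the south pole. Hence
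\[
 d(t)=\Pr(\text{cap contains the south pole and meets the circle})-\Pr(\text{cap contains the circle}).
\]
So $\Psi(\alpha)$ is continuous in $a$ and positive at $a=\pi/2$. As $a\to0$ we have $d(t)\to-\Pr(\eta_3\ge t)$, so $\Psi(\alpha)$ becomes negative. It therefore vanishes for some $a<\pi/2$. Finally, the first probability is zero for $t>\sin(a/2)$ and the second is positive for $t<\cos a$, while the first is positive for $t<\sin(a/2)$ and the second is zero for $t>\cos a$. Thus $d\equiv0$ would require $\sin(a/2)=\cos a$, that is, $a=\pi/3$. But $d(0)=\sin a-1/2$ is nonzero there.
\end{proof}

\subsection{Bonferroni approximation}

\begin{corollary}\label{cor}
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $M=\{u_1,\dots,u_N\}$, $N\ge2$, and suppose that $\rho_*=\max_{i\ne j}\langle u_i,u_j\rangle>-1$. The Bonferroni approximation is tail-valid if and only if
\[
 \lim_{x\to\infty}\frac{\bar F(\lambda x)}{\bar F(x)}=0\quad\text{for every }\lambda>\sqrt{\frac2{1+\rho_*}}\,.
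\]
\item The tube formula is tail-valid for every $M\subset\S^{n-1}$ satisfying Assumption~\ref{as:M} if and only if $\bar F$ is rapidly varying.
\end{enumerate}
\end{corollary}

\begin{proof}
For finite $M$ we have $d(t)=\E(\sharp\{i\mid\langle u_i,\eta\rangle\ge t\}-1)_+$. This is nonnegative, and it is positive exactly for $t<\sqrt{(1+\rho_*)/2}$. Hence $\Psi>0$, and (i) follows from (\ref{criterion}). For (ii), use Theorem~\ref{thm:radial}(i) in one direction. In the other, apply (i) to two-point sets with $\rho_*\uparrow1$.
\end{proof}

For $N=2$, part (i) characterizes upper tail independence of a bivariate elliptical vector with arbitrary unbounded radius. In Example~\ref{ex:tails}, law (a) is always tail-valid. For law (b) the Bonferroni approximation is tail-valid if and only if $\rho_*\le2L^{-2}-1$. For law (c) it is never tail-valid. Thus, outside $\mathcal L_{*,*}$, a subexponential law that is not regularly varying need not be tail-valid.

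\subsection{Student random fields}

Put $q=\nu-m$, and for $q\ge1$ let
\[
 \Phi_1(t)=t,\qquad\Phi_2(t)=t^2\log(1/t),\qquad\Phi_q(t)=t^{(q+2)/2}\quad(q\ge3).
\]
Let $\gamma_2=2$ and $\gamma_q=\Gamma(\frac{q-2}4)$ for $q\ge3$. Let $D(x)=\det(\nabla Y(x)^\top\nabla Y(x))^{1/2}$.

\begin{theorem}\label{thm:t}
Suppose that Assumption~\ref{as:f} holds, and let $c\to\infty$, $\varepsilon=\sqrt\nu/c$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $q=0$, then $\Delta(c)\to\E(N_0-1)_+/\E N_0\in(0,1)$, where $N_0$ is the number of points of $K$ with $Y=0$ and $Z>0$.
\item If $q=1$, then $\Delta(c)\sim\Omega_{\nu+1}\Vol(K)^{-1}\,\mathcal I\,\varepsilon$, where
\[
 \mathcal I=\int_K\!\int_K\frac{\E[Z(x)_+Z(y)_+]\;\E[D(x)D(y)\mid Y(x)=Y(y)=0]}{(2\pi)^\nu\,(1-\rho(x,y)^2)^{\nu/2}}\,\dd x\,\dd y\in(0,\infty).
\]
\item If $q\ge2$, then $\Delta(c)\sim C_{m,\nu}\,\langle\kappa^{(q+2)/2}\rangle\,\Phi_q(\varepsilon)$, where
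\[
 C_{m,\nu}=\frac{\gamma_q\,\Gamma(\frac\nu2+1)\,\Gamma(\frac{3q+4}4)^2}
 {2(q+1)\,\Gamma(\frac m2)\,\Gamma(\frac q2+2)\,\Gamma(\frac{q+1}2)^2\,\Gamma(\frac{3q+6}4)} .
\]
In particular, $C_{m,m+2}=3m(m+2)/64$.
\end{enumerate}
Hence the Euler characteristic heuristic is tail-valid if and only if $\nu>m$. In all cases $P(c)<\Pt(c)$ for large $c$.
\end{theorem}

Two mechanisms compete. Two distant clusters cause a relative error of order $\varepsilon^q$. A single cluster that splits in two, near a point where $\nabla Y$ almost loses rank, causes an error of order $\varepsilon^{(q+2)/2}$. The two balance at $q=2$.

\begin{example}
For the correlation $\rho(x,y)=\exp(-\|x-y\|^2/2b^2)$ on $\R^m$ we have $\kappa^2=2$. On any three-dimensional domain with $\nu=5$, Theorem~\ref{thm:t} gives $\Delta(c)\sim\frac{225}{32}\,c^{-2}\log c$, whatever the bandwidth $b$.
\end{example}

\section{Proofs}\label{sec:proofs}

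\subsection{Proof of Theorem \ref{thm:radial}}

If $d\equiv0$ there is nothing to prove, so let $L=\sec\theta_0\in(1,\infty)$. Comparison with a single point of $M$ gives
\begin{equation}\label{Pbounds}
 \Pr(\eta_1\ge1/\lambda')\,\bar F(\lambda'c)\le P(c)\le\bar F(c),\qquad\lambda'>1 .
\end{equation}

\emph{Part (iii).} By (\ref{diff}) and bounded convergence, $(\Pt(c)-P(c))/\bar F(c)\to\Psi(\alpha)$. By (\ref{Pbounds}), $P/\bar F$ is bounded away from $0$ and $\infty$.

\emph{Part (i).} For $\lambda>L$, (\ref{diff}) gives
\[
 |\Pt(c)-P(c)|\le\bar F(Lc)\sup_{t\ge1/\lambda}|d(t)|+\bar F(\lambda c)\sup_t|d(t)| .
\]
The second term is $o(P(c))$, by (\ref{Pbounds}) with $1<\lambda'<\lambda/L$. The first is at most $CP(c)\sup_{t\ge1/\lambda}|d(t)|$, by (\ref{Pbounds}) with $\lambda'=L$. Let $c\to\infty$ and then $\lambda\downarrow L$, using the continuity of $d$.

\emph{Part (ii).} Assume tail-validity. Suppose that $x_j\to\infty$ and that $\bar F(x_jy)/\bar F(x_j)$ converges to a finite limit $H(y)$ for all $y\ge y_0$. Since $\Pt-P=o(\bar F)$, (\ref{diff}) and bounded convergence give
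\begin{equation}\label{conv}
 \int H(y/u)\,\mu(\dd u)=0,\qquad y\ge y_0 .
\end{equation}

\emph{Step 1.} Fix $\beta\ge0$ with $\Psi(\beta)\ne0$, and put $g(x)=x^\beta\bar F(x)$. We claim that there are $A>1$ and $x_0>0$ such that
\begin{equation}\label{climb}
 \text{every $x\ge x_0$ admits $x'\in[x/A,Ax]$ with $g(x')>2g(x)$.}
\end{equation}
If not, there are $x_j\ge j$ with $g(x_jy)\le2g(x_j)$ for all $y\in[1/j,j]$. By Helly's theorem, along a subsequence we obtain a limit $H$ on $(0,\infty)$ that satisfies (\ref{conv}), with $H(y)\le2y^{-\beta}$ and $H\ge1$ on $(0,1]$.

The function $\tilde H(v)=e^{\beta v}H(e^v)$ is bounded and nonnegative, and it is positive for $v<0$. It satisfies $\tilde H*\tilde\mu=0$, where $\tilde\mu$ is the image of $u^\beta\mu(\dd u)$ under the logarithm. The Fourier transform of $\tilde\mu$ at $0$ is $\Psi(\beta)\ne0$. By Wiener's local inversion lemma, a Fej\'er kernel $\phi$ of sufficiently small bandwidth can be written as $\phi=\tilde\mu*\psi$ with $\psi\in L^1(\R)$. Then $\tilde H*\phi=0$, which is impossible because $\phi>0$ a.e.

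\emph{Step 2.} Iterate $x\mapsto x'$ for as long as the point remains in $[x_0,\infty)$, and put $\delta=\log2/\log A$.

Suppose first that some orbit is infinite. It tends to infinity, since $g$ is locally bounded. For large $y$, its first point above $y$ lies below $Ay$ and is reached after at least $\log y/\log A-C$ steps. As $\bar F$ is decreasing, we get
\begin{equation}\label{altA}
 \bar F(y)\ge c_0y^{-\beta+\delta}\quad\text{for large }y .
\end{equation}
Suppose instead that all orbits are finite, and let $y\ge x\ge x_0$. The orbit of $y$ visits $[x,Ax]$, and needs at least $\log(y/x)/\log A-1$ steps to get there. Hence
\begin{equation}\label{altB}
 \bar F(y)\le C(y/x)^{-\beta-\delta}\bar F(x),\qquad y\ge x\ge x_0 .
\end{equation}

Let $\alpha_-\le\alpha_+$ be the lower and upper limits of $-\log\bar F(x)/\log x$. We have shown that $[\alpha_-,\alpha_+]$ contains no finite $\beta$ with $\Psi(\beta)\ne0$. Such $\beta$ are dense, so $\alpha_-=\alpha_+=:\alpha$, and $\Psi(\alpha)=0$ if $\alpha<\infty$.

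\emph{Step 3.} It remains to show that $\alpha=\infty$ implies $\lambda(F)\le L$. Otherwise there are $\lambda>L$ and $x_j\to\infty$ with $\bar F(\lambda x_j)\ge c_0\bar F(x_j)$. Take a subsequential limit $H$ on $[1,\infty)$ and extend it by zero to $(0,1)$. Then $H\ge c_0$ on $[1,\lambda]$. Since (\ref{altB}) holds for arbitrarily large $\beta$, $H$ decays faster than every power.

The function $y\mapsto\int H(y/u)\mu(\dd u)$ is bounded, and it vanishes for $y\ge1$ by (\ref{conv}). Taking its Mellin transform gives
\[
 |\Psi(\beta)|\int_1^\infty y^{\beta-1}H(y)\,\dd y\le C/\beta,\qquad\beta>0 .
\]
Thus $\lambda^\beta\Psi(\beta)$ is bounded for $\beta\ge1$, and hence so is $\int_1^\lambda y^{\beta-1}d(y/\lambda)\,\dd y$. By the theorem on bounded moments \cite{Mik}, a continuous function on $[1,\lambda]$ whose moment sequence is bounded is identically zero. So $d=0$ on $[1/\lambda,1]$, which contradicts $1/\lambda<\cos\theta_0$.\qed

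\subsection{Critical points of the Student field}

We use three standard results.

\begin{description}
\item[(B)] A $C^1$ Gaussian field with nondegenerate marginals, whose target dimension exceeds that of its domain, has a.s.\ no zeros \cite[Proposition 6.11]{AW}.
\item[(KR)] Let $\mathcal G$ be a $C^2$ Gaussian field from an open subset of $\R^k$ to $\R^k$, jointly Gaussian with $X$ and with nondegenerate marginals. Its zeros are a.s.\ nondegenerate, and for Borel $\varphi\ge0$,
\[
 \E\sum_{\mathcal G(u)=0}\varphi(u,X)=\int\E\bigl[|\det\mathcal G'(u)|\varphi(u,X)\bigm|\mathcal G(u)=0\bigr]\,p_{\mathcal G(u)}(0)\,\dd u .
\]
For bounded continuous $\varphi$ this is \cite[Proposition 6.5, Theorem 6.4]{AW}. Both sides define locally finite measures in $(u,X)$, so the formula extends to Borel $\varphi$.
\item[(M)] Let $h$ be $C^2$ on $K$. A critical point of $h|_{\partial_jK}$ is \emph{outward} if $h$ does not increase to first order in any direction pointing into $K$. Suppose that every critical point with $h\ge a$ has $h>a$, is nondegenerate, and has nonzero derivative along each of the $m-j$ edges leaving its stratum. Then $\chi(\{h\ge a\})$ is the sum of $\operatorname{sgn}\det(-\nabla^2h|_{\partial_jK})$ over the outward ones \cite[Chapter 9]{AT}.
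\end{description}

By (B), $X=(Z,Y)$ has no zeros. Put $h=Z/\|X\|$, so that $K_c=\{h\ge(1+\varepsilon^2)^{-1/2}\}$. Where $Z(x)>0$, put $t(x)=\|Y(x)\|/Z(x)$.

For $x\in\partial_jK$, let $\E_x$ refer to independent copies $X_0$, $W=(W_1,\dots,W_{\nu-1})$ and $V$ of $f$, conditioned on
\[
 W(x)=0,\qquad V(x)=0,\qquad\nabla(V|_{\partial_jK})(x)=0 .
\]
Put $R=X_0(x)$ and $B=\nabla(W|_{\partial_jK})(x)$. These are a standard normal variable and an independent standard normal $(\nu-1)\times j$ matrix. Define
\[
 J_t=R_+^{\nu-j}\det\bigl(B^\top B-tR\,\nabla^2(V|_{\partial_jK})(x)\bigr),\qquad
 h_t=\frac{X_0+tV}{\sqrt{1+t^2}\,\|(X_0,W,V)\|},
\]
and
\[
 \pi_j(\dd t)=\Omega_\nu(2\pi)^{-(\nu+j)/2}\,t^{\nu-j-1}(1+t^2)^{-(\nu+1)/2}\,\dd t .
\]

\begin{lemma}\label{lem:palm}
The critical points of $h|_{\partial_jK}$ with $0<t(x)\le\varepsilon$ are a.s.\ nondegenerate. For Borel $\varphi\ge0$, the sum over these points satisfies
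\begin{equation}\label{palm}
 \E\sum_x\varphi(x,h)=\int_{\partial_jK}\int_0^\varepsilon\E_x\bigl[|J_t|\,\varphi(x,h_t)\bigr]\,\pi_j(\dd t)\,\dd x .
\end{equation}
If $R>0$, then $\nabla h_t(x)$ is a positive multiple of $\nabla V(x)$, and $\det(-\nabla^2h_t|_{\partial_jK})(x)$ has the sign of $J_t$.
\end{lemma}

\begin{proof}
Let $e_0\in\R^{\nu+1}$ be the direction of the $Z$-axis. For $\tau\in(0,\pi/2)$ and a unit vector $w\perp e_0$, put
\[
 a=e_0\cos\tau+w\sin\tau,\qquad v=e_0\sin\tau-w\cos\tau .
\]
Let $X_0=\langle a,X\rangle$ and $V=\langle v,X\rangle$, and let $W$ be the component of $X$ orthogonal to $e_0$ and $w$. These are $\nu+1$ independent copies of $f$, and $h=h_t$ with $t=\tan\tau$. At a point $x$ where $W=0$, $V=0$ and $X_0=R>0$,
\[
 h=\cos\tau+\sin\tau\,\frac V{X_0}-\cos\tau\,\frac{\|W\|^2+V^2}{2X_0^2}+O(\|y-x\|^3).
\]
This proves the last assertion. It also shows that the critical points in question correspond to the zeros with $R>0$ and $\tan\tau\le\varepsilon$ of the Gaussian field
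\[
 (\tau,w,x)\mapsto\bigl(V(x),\,W(x),\,\nabla(V|_{\partial_jK})(x)\bigr).
\]
Its density at $0$ is $(2\pi)^{-(\nu+j)/2}$. At a zero, its differential maps $(\dot\tau,\dot w,\dot x)$ to
\[
 \bigl(R\dot\tau,\ \ B\dot x-R\sin\tau\,\dot w,\ \ \nabla^2V\dot x+\nabla X_0\,\dot\tau-\cos\tau\,B^\top\dot w\bigr).
\]
By a Schur complement, the absolute determinant is $\sin^{\nu-j-1}\!\tau\,\cos^j\!\tau\,|J_t|$. Apply (KR) in local frames, integrate over $w\in\S^{\nu-1}$, and substitute $t=\tan\tau$.
\end{proof}

By (\ref{palm}), there is a.s.\ no critical point with $t(x)=\varepsilon$, and none at which a derivative of $V$ along an edge vanishes. So (M) applies.

\begin{proof}[Proof of Theorem \ref{thm:t}(i)]
Here $\nu=m$. By (B) and (KR), the zeros of $Y$ are interior and nondegenerate, and their number has finite mean. Those with $Z>0$ are nondegenerate maxima of $h$. The other critical points in $K_c$ have expected number $O(\varepsilon)$ by (\ref{palm}). Indeed, for $j=m$ we have $\det B^\top B=0$, and so $\E_x|J_t|=O(t)$. Hence $\Pt(c)\to\E N_0$. By compactness, $P(c)\to\Pr(N_0\ge1)$.

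It remains to see that $\Pr(N_0\ge2)>0$. Take two interior points $x\ne y$. Given $Y(x)=Y(y)=0$, the matrices $\nabla Y(x)$ and $\nabla Y(y)$ are a.s.\ invertible. The conditioned field lies in the support of the law of $Y$ in $C^1(K)$, which is a linear space containing the covariance functions. By the inverse function theorem, $Y$ has two zeros with positive probability. The independent field $Z$ is positive at both with positive probability.
\end{proof}

From now on $q\ge1$ and $0<t\le1/2$. Under $\E_x$, we have $h_t(y)>h_t(x)$ if and only if
\[
 tV(y)>\|(X_0,W,V)(y)\|-X_0(y),
\]
provided $R>0$. After squaring, this becomes
\begin{equation}\label{beat}
 X_0(y)>0,\qquad\|W(y)\|^2+(1-t^2)V(y)^2<2tX_0(y)V(y).
\end{equation}
Let $E_t$ be the event that (\ref{beat}) holds for some $y\in K$. Let $O$ be the event that $x$ is outward, which is certain for $j=m$. Put $I_t(x)=\E_x[J_t\1_O\1_{E_t}]$.

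\begin{lemma}\label{lem:err}
We have
\begin{equation}\label{err}
 \Pt(c)-P(c)=\sum_{j=0}^m\int_{\partial_jK}\int_0^\varepsilon I_t(x)\,\pi_j(\dd t)\,\dd x
\end{equation}
and
\begin{equation}\label{lead}
 \Pt(c)\sim\frac{\Omega_\nu}{(2\pi)^{(\nu+m)/2}}\,\frac{(\nu-1)!}{q!}\,\E[R_+^q]\,\Vol(K)\,\varepsilon^q=\frac{\omega_q\Vol(K)}{\Omega_{\nu+1}}\,\varepsilon^q .
\end{equation}
\end{lemma}

\begin{proof}
By (B), $Y$ has no zeros, so Lemma~\ref{lem:palm} covers all critical points in $K_c$. Under $\E_x$, (B) also shows that $(W,V)(y)\ne0$ for all $y\ne x$. Hence $\|(X_0,W,V)\|-X_0>0$ away from $x$. For each sample there is therefore at most one $t$ for which $x$ is a global maximizer of $h_t$ but not the only one. By (\ref{palm}) and Fubini's theorem, the maximizer of $h$ is a.s.\ unique when $K_c\ne\emptyset$.

This maximizer contributes $+1$ to the sum in (M). So $\chi(K_c)-\1\{K_c\ne\emptyset\}$ is the signed number of the other outward critical points, which gives (\ref{err}). Formula (\ref{lead}) follows from (M), (\ref{palm}) and $\E\det B^\top B=(\nu-1)!/(q-1)!$ for $j=m$.
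\end{proof}

\subsection{Uniform bounds}

We use polar coordinates around $x$. Fix a compact smooth neighborhood $K'$ of $K$ and finitely many charts in which $K$ is an orthant. Choose $\delta_0>0$ so that each $x\in K$ has a coordinate ball of radius $2\delta_0$ contained in $K'$ and in one of these charts.

Let $\mathcal P$ be the compact $m$-manifold obtained by gluing two copies of $K'\setminus\{x\}$ along the sphere of directions at $x$. It has a projection $z\mapsto y(z)$ onto $K'$ and an involution $\iota$ that exchanges the two copies. Near the gluing locus it is the \emph{collar}
\[
 z=(s,e)\in(-\delta_0,\delta_0)\times\S^{m-1},\qquad y(z)=x+se,\qquad\iota z=(-s,-e).
\]
Extend $s$ to a smooth $\iota$-odd function on $\mathcal P$ that is bounded away from zero outside the collar. Extend the product metric of the collar to an $\iota$-invariant metric with volume element $\dd z$. These choices can be made with bounds uniform in $x$, and so all constants below are uniform in $x$. Put
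\[
 \bar s=\max\{|s|,\sqrt t\},\qquad\ell=t/\bar s,\qquad Q=1+\|(X_0,W,V)\|_{C^3(K')} .
\]
All moments of $Q$ are bounded, and $\ell\le\sqrt t\le\bar s$. A direct integration gives
\begin{equation}\label{rate}
 \int_{\mathcal P}t\,\ell^{q-1}\,\dd z\le C\Phi_q(t).
\end{equation}
On the ball of radius $c_0\ell(z)$ around $z$, the functions $\bar s$ and $\ell$ change by at most a factor $2$. If $y(z)\in K$, this ball has $\ell^{-m}\dd z$-measure bounded below.

Define
\[
 U(z)=W(y(z))/s,\qquad\text{and, if $j=m$,}\qquad G(z)=V(y(z))/s^2 .
\]
By Taylor's formula these extend to $s=0$, with $C^1$ norms at most $CQ$. In the collar,
\[
 f(y)=f(x)+s\,\partial_ef(x)+s^2f_2(z),\qquad f_2(0,e)=\partial_e^2f(x)/2 .
\]
By Assumption~\ref{as:f} and compactness, $(f(x),\nabla f(x),f_2(z))$ is uniformly nondegenerate. The same holds for $(f(x),\nabla f(x),f(y))$ outside the collar. Hence $U(z)$ and $G(z)$ are uniformly nondegenerate. We call $z$ a \emph{witness} if $y(z)\in K$ satisfies (\ref{beat}).

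\begin{lemma}\label{lem:bdry}
If $x\in\partial_jK$ with $j<m$, then $|I_t(x)|\le Ct^{-7/8}\Phi_q(t)$.
\end{lemma}

\begin{proof}
On $O$ we have $V(y)\le CQs^2$ for $y\in K$, because $K$ is convex in the chart. By (\ref{beat}), a witness therefore satisfies
\[
 0<V\le CQ\min\{s^2,t\}=CQs^2t/\bar s^2,\qquad\|W\|^2\le CtQV .
\]
So $\|U\|+|V/s|\le CQ\ell$ at the witness. Since $U$ and $V/s$ are $CQ$-Lipschitz, the same holds on a ball of radius $c_0\ell$ around it.

In the collar, let $e_\perp$ be the component of $e$ normal to the stratum. Outside the collar put $\|e_\perp\|=1$. The variable $V/s$ is independent of $U$ and has variance at least $c_0\|e_\perp\|^2$. For $\delta>0$, Markov's inequality gives
\begin{align*}
 \Pr_x(O,\,E_t,\,Q\le t^{-\delta})
 &\le C\int_{\mathcal P}\ell^{-m}(t^{-\delta}\ell)^{\nu-1}\min\Bigl\{1,\frac{t^{-\delta}\ell}{\|e_\perp\|}\Bigr\}\dd z\\
 &\le Ct^{1/4-\nu\delta}\int_{\mathcal P}\frac{\ell^{q-1}}{\|e_\perp\|^{1/2}}\,\dd z
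 \le Ct^{-3/4-\nu\delta}\Phi_q(t).
\end{align*}
Here we used $\min\{1,a\}\le\sqrt a$ and the integrability of $\|e_\perp\|^{-1/2}$ on $\S^{m-1}$. Finally, $|J_t|\le CQ^{2\nu}$, and the event $Q>t^{-\delta}$ contributes less than any power of $t$. Take $\delta=1/(24\nu)$.
\end{proof}

Now let $x$ be an interior point. In terms of $U$ and $G$, (\ref{beat}) reads
\begin{equation}\label{beat2}
 X_0>0,\qquad\|U\|^2+(1-t^2)s^2G^2<2tX_0G .
\end{equation}
This implies $0<G\le CQ\min\{1,t/s^2\}$. Hence a witness satisfies
\begin{equation}\label{wit}
 |G|\le CQ\ell/\bar s,\qquad\|U\|\le CQ\ell .
\end{equation}
Put $p=\nu+1$ and $k(a,g)=(1+\|a\|^2+g^2)^{-p}$ for $(a,g)\in\R^{\nu-1}\times\R$. Define the sojourn measure
\[
 S_t=\int_{\mathcal P}k\bigl(U/\ell,\,G\bar s/\ell\bigr)\,\ell^{-m}\,\dd z .
\]
The bounds (\ref{wit}) persist on a ball of radius $c_0\ell$ around a witness. Therefore
\begin{equation}\label{Slow}
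 S_t\ge c_0Q^{-2p}\quad\text{on }E_t .
\end{equation}
Insert $1=S_t/S_t$ in the definition of $I_t(x)$, and condition on $(U(z),G(z))$, whose density we call $p_z$. Since $\ell^{-m}\cdot\ell^{\nu-1}\cdot(\ell/\bar s)\cdot\bar s^2=t\ell^{q-1}$, we obtain the exact formula
\begin{equation}\label{sojourn}
 I_t(x)=\int_{\mathcal P}t\,\ell^{q-1}\Lambda_t(z)\,\dd z,
\end{equation}
where
\begin{equation}\label{Lambda}
 \Lambda_t(z)=\int_{\R^\nu}k(a,g)\,p_z\Bigl(\ell a,\frac{\ell g}{\bar s}\Bigr)\,
 \E_x\Bigl[\frac{J_t\1_{E_t}}{\bar s^2S_t}\Bigm|U(z)=\ell a,\ G(z)=\frac{\ell g}{\bar s}\Bigr]\dd a\,\dd g .
\end{equation}

\begin{lemma}\label{lem:int}
For interior $x$ we have $|\Lambda_t(z)|\le C$, and hence $|I_t(x)|\le C\Phi_q(t)$.
\end{lemma}

\begin{proof}
In the collar, $Be=U(0,e)$. So under the conditioning,
\[
 \|Be\|\le\ell\|a\|+CQ|s|\le CQ\bar s(1+\|a\|).
\]
Write $B^\top B-tR\nabla^2V$ in a basis whose first vector is $e$. Its $(1,1)$ entry is $O(Q^2\bar s^2(1+\|a\|)^2)$. The other entries of its first row and column are $O(Q^2\bar s(1+\|a\|))$. Thus
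\[
 |J_t|\le CQ^C\bar s^2(1+\|a\|)^2 .
\]
Outside the collar this bound is trivial.

Realize all the conditioned fields on one probability space by Gaussian regression. Then $Q\le C(Q_*+\ell\|a\|+\ell|g|/\bar s)$, where $Q_*$ is the value of $Q$ before conditioning on $(U(z),G(z))$. The density $p_z$ absorbs every power of its arguments. Together with (\ref{Slow}), this bounds the random integrand in (\ref{Lambda}) by
\begin{equation}\label{dom}
 C\,Q_*^C\,k(a,g)(1+\|a\|)^2,
\end{equation}
which is integrable. The bound on $I_t$ follows from (\ref{rate}).
\end{proof}

\subsection{Local limits}

Fix an interior point $x$, and use a chart that is orthonormal at $x$ for the induced metric. For $q\ge2$ put
\[
 \Pi=(2\pi)^{-(\nu-1)/2}\prod_{i=q+1}^{\nu-1}\E[\chi_i^3],\qquad
 L_q=\frac{2^{q-1}\omega_q\gamma_q\,\Gamma(\frac{3q+4}4)^2}{\pi(q+2)\,\Gamma(\frac{3q+2}4)} .
\]
Note that $L_2=9\pi/16$.

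\begin{lemma}\label{lem:lim}
As $t\to0$, the ratio $I_t(x)/\Phi_q(t)$ tends to
\begin{align}
 &2\int_Kp_{(W,V)(y)}(0)\,\E_x\bigl[R_+X_0(y)_+\det(B^\top B)\,D(y)\bigm|(W,V)(y)=0\bigr]\dd y&&\text{if }q=1,\label{lim1}\\
 &\tfrac12\,\Pi L_q\int_{\S^{m-1}}\kappa(x,e)^{(q+2)/2}\,\dd e&&\text{if }q\ge2.\label{lim2}
\end{align}
In (\ref{lim1}), $D$ is computed from $(W,V)$ in place of $Y$.
\end{lemma}

\begin{proof}
We find the limit of $\Lambda_t(z)$ when $t\to0$ and $z\to z_0$ in the following two regimes. Write $s_0=s(z_0)$ and $y_0=y(z_0)$.
\begin{enumerate}[label=(\Roman*)]
\item Either $z=z_0$ is fixed with $s_0\neq0$; or $z=(s,e)$ with $e$ fixed, $s\to0$ and $s^2/t\to\infty$.
\item $z=(\sigma\sqrt t,e)$ with $\sigma$ and $e$ fixed.
\end{enumerate}
We discard the null set where $y_0\in\partial K\cup\partial K'$. By (\ref{dom}), it suffices to find the limit of the integrand for almost every $(a,g)$ and almost every sample.

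\emph{Step 1: localization.} The conditioned fields, realized by regression, converge in $C^3$. In the limit $U(z_0)=0$. Moreover, $G(z_0)=0$ in regime (I), and $G(z_0)=g/\bar\sigma^2$ in regime (II), where $\bar\sigma=\max\{|\sigma|,1\}$. The limit field has the following properties a.s.

First, the differential $\dd U(z_0)$ is injective. This holds because it has $\nu-1\ge m$ independent rows, each of which is nondegenerate by Assumption~\ref{as:f}. Second, the field $(U,sG)$ vanishes only at $z_0$ and $\iota z_0$. On $\{s\ne0\}$ this follows from (B) and Assumption~\ref{as:f}. On $\{s=0\}$ we have $U(0,e')=Be'$, and $B$ is injective if $s_0\ne0$ and has kernel $\R e$ if $z_0=(0,e)$.

Outside fixed neighborhoods of $z_0$ and $\iota z_0$, the integrand of $S_t$ is therefore $O(t^{p-m/2})$. By (\ref{wit}) there is no witness there for small $t$. The two neighborhoods are exchanged by $\iota$, so we consider only the first.

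Write $z'=\exp_z(\ell u)$, mark the values at $z'$ by a prime, and put $\vartheta=\bar s'/\bar s=\ell/\ell'$. By injectivity, with a random $c_0>0$,
\[
 \|U'\|/\ell'\ge\vartheta\,(c_0\|u\|-\|a\|).
\]
From $|\bar s-\bar s'|\le C\ell\|u\|$ we get $\vartheta\le1+C\|u\|$. We also get $\bar s^2\le\bar s\bar s'+Ct\|u\|$, and since $t\le\bar s'^2$, this gives $1/\vartheta\le1+C\|u\|^{1/2}$. Two consequences follow. By (\ref{wit}), all witnesses have bounded $u$. In the variable $u$, the integrand of $S_t$ is at most a constant times $(1+\|u\|)^{-p-m/2}$, which is integrable. Hence the limits of $S_t$ and $\1_{E_t}$ may be computed from first-order Taylor expansions at $z$.

\emph{Step 2: regime (I).} Here $\vartheta\to1$. Define the injective linear map $A=(\dd U(z_0),\,|s_0|\,\dd G(z_0))\colon\R^m\to\R^\nu$. Then
\[
 (U'/\ell',\,G'\bar s'/\ell')\to(a,g)+Au,\qquad S_t\to S=2\int_{\R^m}k\bigl((a,g)+Au\bigr)\,\dd u .
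\]
Divide (\ref{beat2}) by $\ell^2$. Apart from a null set of tangencies, $\1_{E_t}$ tends to the indicator of the following event: $y_0\in K$, $X_0(y_0)>0$, and the affine space $(a,g)+A\R^m$ meets the open ball with center $(0,X_0(y_0))$ and radius $X_0(y_0)$.

Next, $J_t/\bar s^2\to R_+^q\mathcal J$, where $\mathcal J$ does not depend on $(a,g)$. If $s_0\ne0$, then $\mathcal J=\det(B^\top B)/s_0^2$. If $z_0=(0,e)$, put $\zeta=\partial_e^2W(x)/2$ and $B_e=B|_{e^\perp}$, so that $\dd U(z_0)=(\zeta,B_e)$. Then $Be=\ell a-s\zeta+o(s)$ with $\ell=o(s)$. Hence
\[
 \mathcal J=\det(A^\top A)=\det(B_e^\top B_e)\,\|\zeta_\perp\|^2,
\]
where $\perp$ denotes the projection onto the $q$-dimensional orthogonal complement of the range of $B_e$.

Write $(a,g)=n+Au_0$ with $n\perp A\R^m$. The Jacobian of this substitution is $\det(A^\top A)^{1/2}$. Both $S$ and the limiting event depend on $(a,g)$ only through $n$, and $\int k\,\dd u_0=S/2$. The admissible $n$ fill a $q$-dimensional ball of radius $X_0(y_0)_+$. Therefore $\Lambda_t(z)$ tends to
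\begin{equation}\label{L0}
 \Lambda_0(z_0)=\frac{\omega_q}2\,\1_K(y_0)\,p_{z_0}(0,0)\,
 \E_x\bigl[R_+^qX_0(y_0)_+^q\,\mathcal J\det(A^\top A)^{1/2}\bigm|U(z_0)=0,\,G(z_0)=0\bigr].
\end{equation}

\emph{Step 3: $q=1$.} By (\ref{sojourn}) and bounded convergence, $I_t/t\to\int_{\mathcal P}\Lambda_0\,\dd z$. For $s\ne0$ we have $p_z(0,0)=|s|^{\nu+1}p_{(W,V)(y)}(0)$. At a zero of $(U,G)$ we have $\det(A^\top A)^{1/2}\dd z=|s|^{-m}D(y)\,\dd y$. Since $\mathcal J$ contributes $s^{-2}$, the powers of $s$ cancel. As $\mathcal P$ covers $K$ twice and $\omega_1=2$, we obtain (\ref{lim1}).

\emph{Step 4: $q=2$.} We first record some facts valid for all $q\ge2$. Given $Be=0$, the matrix $B_e$ is standard normal. The vector $\zeta$ is a linear combination of the columns of $B_e$ plus independent noise with variance $\kappa^2/4$ in each coordinate, where $\kappa=\kappa(x,e)$. Hence $(G(0,e),\zeta_\perp)$ is independent of $B_e$ and has the law $\mathcal N_{q+1}(0,\kappa^2I/4)$. By Bartlett's decomposition,
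\begin{equation}\label{Pi}
 p_{Be}(0)\,\E\bigl[\det(B_e^\top B_e)^{3/2}\bigr]=\Pi .
\end{equation}
Now let $q=2$. Using $\E R_+^4=3/2$ and $\E\chi_2^3=3\sqrt{\pi/2}$ in (\ref{L0}), we get
\[
 \Lambda_0(0,e)=\frac\pi2\,\Pi\,\Bigl(\frac{\pi\kappa^2}2\Bigr)^{-1/2}\cdot\frac32\cdot3\sqrt{\frac\pi2}\,\Bigl(\frac\kappa2\Bigr)^3=\frac12\,\Pi L_2\kappa^2 .
\]
In (\ref{sojourn}), the region outside $\sqrt t<|s|<\delta_0$ contributes $O(t^2)$. In the remaining region substitute $s=\pm t^\alpha$ with $\alpha<1/2$. Each fixed $\alpha\in(0,1/2)$ falls under regime (I). Bounded convergence gives $I_t\sim t^2\log(1/t)\int\Lambda_0(0,e)\,\dd e$, which is (\ref{lim2}).

\emph{Step 5: $q\ge3$.} The complement of the collar contributes $O(t^q)=o(\Phi_q(t))$. In the collar put $s=\sigma\sqrt t$, so that $t\ell^{q-1}\dd z=\Phi_q(t)\,\bar\sigma^{1-q}\,\dd\sigma\,\dd e$. Since $\bar\sigma^{1-q}$ is integrable, we may take the limit in regime (II) under the integral sign.

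Put $G=g/\bar\sigma^2$ and $b=a/\bar\sigma-\sigma\zeta$, so that $Be/\sqrt t\to b$. At the point $z'=(\sigma'\sqrt t,\exp_e(\sqrt t\,u))$, $u\perp e$, we have $U'/\sqrt t\to b+\sigma'\zeta+B_eu$ and $G'\to G$. Hence
\begin{gather*}
 S_t\to S=2\iint\bar\sigma'^{\,m}\,k\bigl(\bar\sigma'(b+\sigma'\zeta+B_eu),\,\bar\sigma'^{\,2}G\bigr)\,\dd\sigma'\,\dd u,\\
 J_t/t\to R_+^q\det(B_e^\top B_e)\,\bigl(\|b_\perp\|^2-2RG\bigr).
\end{gather*}
Divide (\ref{beat2}) by $t$. Apart from a null set, $\1_{E_t}$ tends to the indicator that $R>0$, $G>0$ and $b_\perp$ belongs to
\[
 \mathcal E=\Bigl\{b_\perp\in\R^q\Bigm|\min_{\sigma'}\bigl(\|b_\perp+\sigma'\zeta_\perp\|^2+\sigma'^2G^2\bigr)<2RG\Bigr\}.
\]
All three limits depend on $b$ only through $b_\perp$, and none depends on $\sigma$.

Change variables from $(a,g)$ to $(b_\perp,u_0,G)$, where $b=b_\perp+B_eu_0$. The Jacobian is $\bar\sigma^{\nu+1}\det(B_e^\top B_e)^{1/2}$. The total power of $\bar\sigma$ is then $(1-q)+(\nu+1)-2=m$. So the integral of $\bar\sigma^mk$ over $(\sigma,u_0)$ equals $S/2$, which cancels the $S$ in the denominator. By (\ref{Pi}),
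\begin{equation}\label{q3}
 \frac{I_t(x)}{\Phi_q(t)}\to\frac\Pi2\int_{\S^{m-1}}\E\Bigl[R_+^q\,\1\{G>0\}\int_{\mathcal E}\bigl(\|b_\perp\|^2-2RG\bigr)\dd b_\perp\Bigr]\dd e .
\end{equation}

Let $\phi$ be the angle between $(G,\zeta_\perp)$ and the $G$-axis. The ellipsoid $\mathcal E$ has $q-1$ semi-axes equal to $\sqrt{2RG}$ and one equal to $\sqrt{2RG}\sec\phi$. So the inner integral is
\[
 \frac{\omega_q}{q+2}\,(2RG)^{(q+2)/2}\,(\sec^3\phi-3\sec\phi).
\]
In law, $2G=\kappa\chi_{q+1}\cos\phi$, where $\phi$ is independent of $\chi_{q+1}$ and has density $(\Omega_q/\Omega_{q+1})\sin^{q-1}\phi$. In terms of the Beta function $\mathrm B$,
\begin{align*}
 \int_0^{\pi/2}\cos^{(q+2)/2}\!\phi\,(\sec^3\phi-3\sec\phi)\sin^{q-1}\!\phi\,\dd\phi
 &=\tfrac12\mathrm B\bigl(\tfrac{q-2}4,\tfrac q2\bigr)-\tfrac32\mathrm B\bigl(\tfrac{q+2}4,\tfrac q2\bigr)\\
 &=\frac2{3q-2}\,\mathrm B\bigl(\tfrac{q-2}4,\tfrac q2\bigr).
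\end{align*}
Together with
\[
 \E R_+^{(3q+2)/2}=\frac{2^{(3q+2)/4}\,\Gamma(\frac{3q+4}4)}{2\sqrt\pi},\qquad
 \E\chi_{q+1}^{(q+2)/2}=\frac{2^{(q+2)/4}\,\Gamma(\frac{3q+4}4)}{\Gamma(\frac{q+1}2)},
\]
this shows that the expectation in (\ref{q3}) equals $L_q\kappa^{(q+2)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:t}(ii) and (iii)]
By Lemma~\ref{lem:bdry}, the strata with $j<m$ contribute $O(\varepsilon^{q+1/8}\Phi_q(\varepsilon))$ to (\ref{err}). By Lemma~\ref{lem:int}, the limit in Lemma~\ref{lem:lim} may be integrated over $x$.

Let $q\ge2$. Then $\int_0^\varepsilon t^{q-1}\Phi_q(t)\,\dd t\sim\frac2{3q+2}\varepsilon^q\Phi_q(\varepsilon)$. Dividing (\ref{err}) by (\ref{lead}) gives
\[
 \frac{\Delta(c)}{\Phi_q(\varepsilon)}\to\frac{\Omega_m\,\Pi\,L_q\,q!}{(3q+2)\,(\nu-1)!\;\E R_+^q}\,\langle\kappa^{(q+2)/2}\rangle .
\]
The fraction equals $C_{m,\nu}$, because
\[
 \prod_{i=q+1}^{\nu-1}\E\chi_i^3=\frac{\nu!}{(q+1)!}\,\frac{2^{(m-1)/2}\,\Gamma(\frac\nu2)}{\Gamma(\frac{q+1}2)},\qquad
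 \E R_+^q=\frac{2^{q/2}\,\Gamma(\frac{q+1}2)}{2\sqrt\pi}.
\]

Let $q=1$. For a $\nu\times m$ matrix $N$, consider
\[
 p_{Y(y)\mid Y(x)=0,\,\nabla Y(x)=N}(0)\;\E\bigl[D(y)\bigm|Y(x)=Y(y)=0,\ \nabla Y(x)=N\bigr].
\]
By the $O(\nu)$-invariance of $Y$, this is a function $\psi_y(N^\top N)$. The integrand of (\ref{lim1}) is then $\E[Z(x)_+Z(y)_+]\,\E[\det(B^\top B)\,\psi_y(B^\top B)]$. The ratio of the Wishart densities with $\nu$ and $\nu-1$ degrees of freedom is proportional to the square root of the determinant. Fixing the constant by the case $\psi_y\equiv1$, we get
\[
 \frac{\Omega_\nu}{(2\pi)^{(\nu+m)/2}}\,\E\bigl[\det(B^\top B)\,\psi_y(B^\top B)\bigr]
 =\frac2{(2\pi)^{\nu/2}}\,\E\bigl[D(x)\,\psi_y(\nabla Y(x)^\top\nabla Y(x))\bigr].
\]
The right-hand side equals $2p_{Y(x),Y(y)}(0,0)\,\E[D(x)D(y)\mid Y(x)=Y(y)=0]$. Hence (\ref{err}) gives $\Pt(c)-P(c)\sim2\mathcal I\varepsilon^2$. The integral $\mathcal I$ is finite by Lemma~\ref{lem:int} and positive by Assumption~\ref{as:f}. Dividing by (\ref{lead}) completes the proof.
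\end{proof}

\section{Summary and discussion}\label{sec:sum}

For spherically contoured fields, the tube formula is tail-valid on all index sets exactly when the radial tail is rapidly varying. On a given index set, the dividing line is $\lambda(F)=\sec\theta_0$. The only exceptions are power tails whose exponent is a zero of $\Psi$, and these cannot occur for the Bonferroni approximation. For Worsley's $t$-fields, the formula is tail-valid precisely when $\nu>m$. It is asymptotically conservative, and its error is of exact polynomial order, with a logarithmic factor at $\nu=m+2$.

Three questions are not settled here. When $\Psi(\alpha)=0$, we have not determined which tails of the form $x^{-\alpha+o(1)}$ are tail-valid, apart from the regularly varying ones. We know that $\theta_0=\theta_*$ for finite $M$, but not whether this holds under Assumption~\ref{as:M} in general. Finally, we expect the method of Section~\ref{sec:proofs} to extend to $F$-fields and to Hotelling's $T^2$-fields, but we have not carried this out.

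\end{document}
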